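\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\CP{\mathbb{CP}}
\def\HH{\mathrm{H}}
\def\BP{\mathrm{BP}}
\def\MU{\mathrm{MU}}
\def\Tor{\mathrm{Tor}}
\def\fib{\mathrm{fib}}
\def\cA{\mathcal{A}}
\newcommand{\BPn}[1]{\mathrm{BP}\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}

\title[A primary obstruction for the Brown-Peterson spectrum]{A primary obstruction to $\EE_{2(p^2+2)}$ structures on the Brown-Peterson spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
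We give a short proof of Senger's theorem that, at an odd prime $p$, the spectra $\BP$ and $\BPn{h}$ for $h\geq 4$ carry no $\EE_{2(p^2+2)}$ ring structure. The proof uses neither secondary operations nor Hopf rings. Such a structure on a spectrum $R$ would violate a single Adem relation in the indecomposables of $\pi_*(\HH\FF_p\wedge_{\MU\wedge R}\HH\FF_p)$. We also recover the nonexistence of $\EE_{2p+3}$ maps $\MU\to\BP$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complex cobordism spectrum $\MU$ is an $\EE_\infty$ ring, and its $p$-localization splits into shifted copies of the Brown-Peterson spectrum $\BP$. This led May \cite{May} to pose the following problem.

\begin{question}
Can $\BP$ be made into an $\EE_\infty$ ring spectrum?
\end{question}

Basterra and Mandell \cite{BM} constructed an $\EE_4$ structure on $\BP$, but the answer to May's question is no. This was proved by Lawson \cite{Law} at the prime $2$ and by Senger \cite{Sen} at odd primes. The subalgebra $\HH_*\BP$ of the dual Steenrod algebra is closed under the Dyer-Lashof operations, so both authors construct a secondary operation under which it is not closed. They evaluate it by juggling Toda brackets until they reach a primary operation, which they compute in the Hopf ring of $\MU$.

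In this paper we reprove the odd-primary theorem, with the same bound, using only primary operations. We apply them to a relative smash product over $\MU\wedge\BP$, where all decomposable elements can be discarded.

\subsection{Statement of results}
The following two theorems are due to Senger \cite[Theorems 1.2 and 1.3]{Sen}. In both, $p$ is odd.

\begin{thm}\label{MainThm}
Let $R$ be $\BP$, or $\BPn{h}$ with $h\geq 4$, or the $p$-completion of one of these spectra. Then $R$ has no $\EE_{2(p^2+2)}$ ring structure.
\end{thm}

\begin{thm}\label{MUThm}
Let $R$ be $\BP$, or $\BPn{h}$ with $h\geq 3$, or the $p$-completion of one of these spectra. Then no $\EE_{2p+3}$ ring structure on $R$ receives an $\EE_{2p+3}$ map from $\MU$.
\end{thm}

Here is the argument for Theorem \ref{MainThm}. Write $\HH=\HH\FF_p$, and let $V_*(E)$ be the indecomposables of $\pi_*(\HH\wedge_E\HH)$. An $\EE_{2(p^2+2)}$ structure on $R$ would give maps
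\[
V_*(\MU)\longrightarrow V_*(\MU\wedge R)\longrightarrow V_*(\MU\wedge\HH)
\]
which respect Dyer-Lashof operations in a range. The second map shows that, in degree $2(p-1)(p^2+1)+1$, the middle group is spanned by $Q^{p^2}e$ for a class $e$ killed by $Q^{p^2+1},\dots,Q^{p^2+p-1}$. An Adem relation then forces $Q^{p^3+p}$ to vanish in this degree. The first map, together with a calculation with a formal group law over $\ZZ/p^2$, shows that it does not vanish.

The obstruction is the one found by Lawson and Senger, and we owe several ideas to them. The Adem relation for $Q^{p^3+p}Q^{p^2}$ is the leading part of the relation in \cite[Section 4.2]{Sen}. The idea of computing Dyer-Lashof operations on $\HH\wedge_\MU\HH$ from power operations in $\MU_*$ is Lawson's. So is the idea of computing the latter in a square-zero quotient \cite[Appendix A]{Law}, which builds on work of Johnson and Noel \cite{JN}. Our Theorem \ref{convert}, and the case $k=3$ of Theorems \ref{POpThm} and \ref{DLMUSt}, are versions of \cite[Theorems 3.4, 2.2 and 3.3]{Sen}, and Theorem \ref{MUThm} is deduced from them as it is there. Suspension maps have also been used to compute operations on relative smash products by Tilson \cite{Til} and by Hahn and Wilson \cite{HW}.

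The main new step is the passage to $\MU\wedge R$. It removes the secondary operation, the Toda brackets and the exact identities in $\HH_*\MU$ and $\HH_*\HH$. We also replace the Hopf ring argument by a direct one, and we compute $Q^{p^3+p}$ in one step, without logarithms or Lagrange inversion. No result of \cite{Law} or \cite{Sen} is assumed.

\subsection{Outline of the paper}
Section \ref{POp} computes one coefficient of a power operation in $\MU_*$. Section \ref{DLSec} turns it into a Dyer-Lashof operation in $V_*(\MU)$ and ends with the proof of Theorem \ref{MUThm}. Section \ref{AdemSec} applies the Adem relation and ends with the proof of Theorem \ref{MainThm}.

\subsection{Questions}
Sukarto \cite{Suk} has recently shown that $p$-typical orientations of rings with nonzero $K(1)$-localization are never $\mathbb{H}_\infty$, proving a conjecture of \cite{JN}. Our argument forms a relative smash product, so it needs more than an $\mathbb{H}_\infty$ structure.

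\begin{question}
Can the argument be adapted to rule out $\mathbb{H}_\infty$ structures on $\BP$?
\end{question}

\subsection{Conventions}
The prime $p$ is odd, and $\HH_*$ is mod $p$ homology. We write $a\doteq b$ if $a$ is a nonzero $\FF_p$-multiple of $b$. Ring spectra are understood in the sense of \cite{HA}.

An \emph{augmented} $\EE_n$ ring is an $\EE_n$ ring with an $\EE_n$ map to $\HH$. A connective $\EE_n$ ring $E$ with $\pi_0E/p\cong\FF_p$ has an essentially unique augmentation $E\to\tau_{\leq0}E\to\HH$. A smash product of augmented rings is augmented using the multiplication of $\HH$.

\subsection{The homology and homotopy of $\MU$ and $\BPn{h}$}\label{gens}
By Quillen's theorem \cite{Qui}, $\MU_*=\ZZ[x_1,x_2,\dots]$, with $|x_i|=2i$, carries the universal formal group law
\[
F(x,y)=\sum a_{i,j}x^iy^j,\qquad a_{i,j}\in\MU_{2(i+j-1)},
\]
and the $a_{i,j}$ generate $\MU_*$. We have $\HH_*\MU=\FF_p[b_1,b_2,\dots]$ with $|b_i|=2i$, and
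\[
\HH_*\HH=\FF_p[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots),\qquad |\tau_i|=2p^i-1.
\]
Here $\xi_i$ and $\tau_i$ denote the \emph{conjugates} of Milnor's generators. The image of $\HH_*\MU$ in $\HH_*\HH$ is $\FF_p[\xi_1,\xi_2,\dots]$.

\begin{defin}
Let $-1\leq h\leq\infty$. An augmented $\EE_n$ ring $R$ \emph{has the homology of $\BPn{h}$} if $\HH_*R\to\HH_*\HH$ is injective with image $\FF_p[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_i\mid i>h)$.
\end{defin}

Put $\BPn{\infty}=\BP$ and $\BPn{-1}=\HH$. Any $\EE_n$ ring $R$ whose underlying spectrum is $\BPn{h}$ or its $p$-completion satisfies this definition. Indeed, its augmentation is a nonzero element of $\HH^0R\cong\FF_p$, hence a unit multiple of the usual map to $\HH$. The usual map has the stated effect on homology \cite{Wil}, and $p$-completion does not change mod $p$ homology. We use no other property of these spectra.

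\subsection{Dyer-Lashof operations on $\EE_n$ algebras}\label{DLconv}

\begin{thm}[{\cite[Theorems III.1.1 and III.1.3]{CLM}, \cite[Theorems III.3.1 and III.3.3]{BMMS}}]\label{Cohen}
Let $A$ be an $\EE_n$-$\HH$-algebra with $n\geq2$. For $2s-d\leq n-1$ there are natural operations $Q^s\colon\pi_dA\to\pi_{d+2s(p-1)}A$, compatible as $n$ varies. They preserve $0$ and vanish if $2s<d$. The operations with $2s-d\leq n-2$ are additive and satisfy the Cartan formula and the Adem relations
\[
Q^rQ^s=\sum_{r/p\,\leq\, i\,<\,r-(p-1)s}(-1)^{r+i}\binom{(p-1)(i-s)-1}{pi-r}Q^{r+s-i}Q^i\qquad(r>ps).
\]
\end{thm}

Suppose that $A$ is connective with $\pi_0A=\FF_p$. By the Cartan formula, the operations with $2s-d\leq n-2$ preserve $(\pi_{>0}A)^2$. They therefore act on the indecomposables $\pi_{>0}A/(\pi_{>0}A)^2$.

We also recall the definition when $n=\infty$, which does not require $A$ to have a unit. Put $D(X)=(X^{\wedge p})_{hC_p}$. A class $x\in\pi_dA$ gives a map $D(S^d)\to D(A)\to A$, which extends to an $\HH$-linear map $\HH\wedge D(S^d)\to A$. For $2s\geq d$, the class $Q^sx$ is, up to a unit, the image of a generator of $\HH_{d+2s(p-1)}D(S^d)\cong\FF_p$.

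The loop object $\Omega A$ is a nonunital $\EE_\infty$-$\HH$-algebra. For $2s>d$, the identification $\pi_*\Omega A=\pi_{*+1}A$ commutes, up to a unit, with $Q^s$ on $\pi_d\Omega A$. This is the usual stability of the operations: the two structure maps are related by the diagonal map $\Sigma D(S^d)\to D(S^{d+1})$, which is an isomorphism on homology in degrees $\geq p(d+1)$.

\section{A power operation in the homotopy of $\MU$}\label{POp}

\subsection{Statement of results}
Recall that $\MU^*(BC_p)=\MU^*[[\alpha]]/[p]_F(\alpha)$, where $\alpha$ is the Euler class of the standard character. Put $\langle p\rangle(\alpha)=[p]_F(\alpha)/\alpha$. The $\EE_\infty$ structure on $\MU$ and the Thom isomorphism give the power operation
\[
P\colon\MU^{2*}(X)\to\MU^{2p*}(X\times BC_p)
\]
of tom Dieck and Quillen. We need the following standard properties.

\begin{fact}[{\cite{tD}, \cite{Qui}, \cite[Chapter VIII]{BMMS}}]\label{Pfacts}\leavevmode
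\begin{enumerate}
\item $P$ is natural and multiplicative, and it is additive modulo $\langle p\rangle(\alpha)$.
\item If $x$ is the Euler class of a line bundle, then $P(x)=\prod_{i=0}^{p-1}F(x,[i]_F(\alpha))$.
\item For $y\in\MU_{2m}$, the composite $D(S^{2m})\to D(\MU)\to\MU$ is $P(y)U$. Here $U$ is the Thom class of $D(S^{2m})$, which is the Thom spectrum over $BC_p$ of $m$ copies of the complex regular representation.
\end{enumerate}
\end{fact}

For $y\in\MU_{2m}$ we may thus write $P(y)=\sum_{i\geq0}c_i\alpha^i$ with $c_i\in\MU_{2pm+2i}$. Let $J=(p,x_1,x_2,\dots)$ be the kernel of $\MU_*\to\FF_p$.

\begin{nota}
For $k\geq3$, let
\[
y_k=a_{(p-1)p^{k-2},\,p^{k-3}}\in\MU_{2m_k},\qquad m_k=p^{k-1}-p^{k-2}+p^{k-3}-1.
\]
We will use only $m_3=p(p-1)$ and $m_4=(p-1)(p^2+1)$.
\end{nota}

\begin{thm}\label{POpThm}
In any expansion $P(y_k)=\sum c_i\alpha^i$, the coefficient of degree $2(p^k-1)$ does not lie in $J^2$.
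\end{thm}

\subsection{Proof of Theorem \ref{POpThm}}
Put $q=p^k$, and consider the polynomial
\[
G(x,y)=x+y+\bigl((x+y)^q-x^q-y^q\bigr)\in(\ZZ/p^2)[x,y].
\]
The term in parentheses is divisible by $p$, so it depends only on $x$ and $y$ modulo $p$. It follows that
\[
G(G(x,y),z)=x+y+z+\bigl((x+y+z)^q-x^q-y^q-z^q\bigr).
\]
Hence $G$ is a formal group law. In the same way, induction on $i$ gives $[i]_G(x)=ix+(i^q-i)x^q$. Let $\kappa\colon\MU_*\to\ZZ/p^2$ classify $G$.

\begin{lemma}\label{kappa}
The map $\kappa$ vanishes on $J^2$ and in all positive degrees other than $2(q-1)$. The rule $\sum c_i\alpha^i\mapsto\sum\kappa(c_i)$ on homogeneous elements extends it to a ring map $\kappa\colon\MU^*(BC_p)\to\ZZ/p^2$, with
\[
\kappa([i]_F(\alpha))=i^q,\qquad\kappa(\langle p\rangle(\alpha))=0.
\]
\end{lemma}

\begin{proof}
For $i+j>1$, the element $\kappa(a_{i,j})$ is a multiple of $p$, and it is zero unless $i+j=q$. A product of two multiples of $p$ is zero, so the first statement follows. In particular $\sum\kappa(c_i)$ is a finite sum. The resulting map on power series sends $\alpha$ to $1$ and $[i]_F(\alpha)$ to $[i]_G(1)=i^q$. It therefore sends $\langle p\rangle(\alpha)$ to $p^q=0$.
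\end{proof}

By Lemma \ref{kappa}, it suffices to show that $\kappa P(y_k)\neq0$. Define
\[
g(x)=\prod_{i=0}^{p-1}G(x,i^q),\qquad G'(X,Y)=\sum\kappa P(a_{i,j})X^iY^j.
\]
The Euler class of the tensor product of the two tautological bundles on $\CP^N\times\CP^N$ is $\sum a_{i,j}x^iy^j$. Apply $P$ to this class, apply $\kappa$ to the coefficients, and let $N$ grow. By Fact \ref{Pfacts}(1) and (2), we obtain
\begin{equation}\label{isogeny}
G'(g(x),g(y))=g(G(x,y)).
\end{equation}

We solve for $G'$ modulo terms of total degree greater than $p^{k-1}$, and write $\equiv$ for this congruence. Clearly $G(x,y)\equiv x+y$. Since $p^2$ divides $\binom qj$ for $0<j<p^{k-1}$, the polynomial $G(x,i^q)-(x+i^q)$ is divisible by $x^{p^{k-1}}$. The elements $i^q$ for $0<i<p$ are the $(p-1)$st roots of unity in $\ZZ/p^2$. Therefore
\[
g(x)\equiv x\prod_{i=1}^{p-1}(x+i^q)=x^p-x.
\]
It follows that
\[
g(G(x,y))\equiv g(x)+g(y)+pC(x,y),\qquad\text{where }C(x,y)=\sum_{i=1}^{p-1}\frac1p\binom pi x^iy^{p-i}.
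\]
The series $g$ is invertible under composition. Modulo $p$, the inverse of $x^p-x$ is $-u$, where $u(X)=X+X^p+X^{p^2}+\cdots$. Substituting $x=g^{-1}(X)$ and $y=g^{-1}(Y)$ in \eqref{isogeny} now gives
\[
G'(X,Y)\equiv X+Y-pC(u(X),u(Y)).
\]

The element $\kappa P(y_k)$ is the coefficient of $X^{(p-1)p^{k-2}}Y^{p^{k-3}}$, a monomial of degree less than $p^{k-1}$. Adding fewer than $p$ powers of $p$ produces no carries in base $p$. So the only way to write $(p-1)p^{k-2}$ as such a sum is to use $p-1$ copies of $p^{k-2}$. Thus our monomial occurs only in the term $u(X)^{p-1}u(Y)$ of $C(u(X),u(Y))$, and it occurs there with coefficient $1$. We conclude that $\kappa P(y_k)=-p\neq0$. \qed

\section{A Dyer-Lashof operation in a relative dual Steenrod algebra}\label{DLSec}

For an augmented ring $E$, put $\cA(E)=\HH\wedge_E\HH$. We first describe its multiplicative structure.

\begin{prop}\label{bar}
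For $3\leq n\leq\infty$, the construction $\cA$ is a functor from augmented $\EE_n$ rings to $\EE_{n-1}$-$\HH$-algebras under $\HH\wedge\HH$, compatibly as $n$ varies. There is a natural multiplicative spectral sequence
\[
E^2=\Tor^{\HH_*E}(\HH_*\HH,\FF_p)\Longrightarrow\pi_*\cA(E),
\]
whose edge map is induced by $\HH\wedge\HH\to\cA(E)$.
\end{prop}

\begin{proof}
The augmentation gives maps of $\EE_n$-$\HH$-algebras $\HH\wedge\HH\leftarrow\HH\wedge E\to\HH$. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, these are maps of associative algebras in $\EE_{n-1}$-$\HH$-algebras. Their two-sided bar construction is therefore a simplicial $\EE_{n-1}$-$\HH$-algebra, with underlying simplicial spectrum $\HH\wedge E^{\wedge\bullet}\wedge\HH$. Its realization is computed in spectra \cite[Proposition 3.2.3.1]{HA}, so it is $\cA(E)$. The skeletal filtration gives the spectral sequence.
\end{proof}

\begin{nota}
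We write $V_*(E)$ for the indecomposables of $\pi_*\cA(E)$. The images of $\tau_i\in\HH_*\HH$ in $\pi_*\cA(E)$ and $V_*(E)$ are again denoted by $\tau_i$.
\end{nota}

\begin{prop}\label{homotopy}
Let $R$ be an augmented $\EE_n$ ring with the homology of $\BPn{h}$, where $n\geq3$, and put $\Lambda_h=\Lambda(\tau_i\mid i\leq h)$. Then
\[
\pi_*\cA(R)=\Lambda_h,\qquad\pi_*\cA(\MU\wedge R)=\Lambda_h\otimes\Lambda(e_1,e_2,\dots),\qquad|e_i|=2i+1.
\]
The map $V_*(\MU\wedge R)\to V_*(\MU\wedge\HH)$ is surjective, and the $\tau_i$ with $i\leq h$ form a basis of its kernel.
\end{prop}

\begin{proof}
The algebra $\HH_*\HH$ is free over $\HH_*R$, and $\HH_*\HH\otimes_{\HH_*R}\FF_p=\Lambda_h$. This proves the first formula. The classes $b_i$ map to zero in $\Lambda_h$, so change of rings gives
\[
\Tor^{\HH_*\MU\otimes\HH_*R}(\HH_*\HH,\FF_p)=\Tor^{\HH_*\MU}(\Lambda_h,\FF_p)=\Lambda_h\otimes\Lambda([b_1],[b_2],\dots).
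\]
The generators lie in filtrations $0$ and $1$, so the spectral sequence collapses. Choose $e_i$ representing $[b_i]$. All the generators have odd degree and hence square to zero, which proves the second formula.

The same calculation applies to the ring $\HH$, with $h=-1$. The map of spectral sequences induced by $R\to\HH$ kills the $\tau_i$ and preserves the $[b_i]$. So the images of the $e_i$ are exterior generators of $\pi_*\cA(\MU\wedge\HH)$, and the last statement follows.
\end{proof}

Now let $E$ be an augmented $\EE_\infty$ ring, and let $I$ be the fiber of its augmentation. Then $\cA(E)$ is a pushout of $\EE_\infty$-$E$-algebras. The pushout square gives a map $E\to\HH\times_{\cA(E)}\HH$ covering the diagonal $\HH\to\HH\times\HH$. Passing to fibers, we obtain the \emph{suspension}
\[
\sigma\colon I\longrightarrow\fib\bigl(\HH\times_{\cA(E)}\HH\to\HH\times\HH\bigr)=\Omega\cA(E).
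\]
By construction it is a map of nonunital $\EE_\infty$-$E$-algebras. We also write $\sigma$ for the induced map $\pi_*I\to\pi_{*+1}\cA(E)$.

\begin{lemma}\label{susp}
Let $E$ be $\MU$ or $\MU\wedge\HH$, and let $J_E=\pi_*I$ be the kernel of $\pi_*E\to\FF_p$. Then $\sigma$ induces an isomorphism $J_E/J_E^2\cong V_{*+1}(E)$.
\end{lemma}

\begin{proof}
Since $\sigma$ is $E$-linear, it kills $J_E^2$. The ideal $J_E$ is generated by a regular sequence $z_1,z_2,\dots$ in even degrees, namely $p,x_1,x_2,\dots$ or $b_1,b_2,\dots$. Thus $\HH$ is the smash product over $E$ of the modules $E/z_i$. Hence $\cA(E)$ is the smash product over $\HH$ of the modules $\HH\wedge_EE/z_i\simeq\HH\vee\Sigma^{|z_i|+1}\HH$, whose two cells map to $1$ and $\pm\sigma z_i$. The products of distinct $\sigma z_i$ therefore form a basis of $\pi_*\cA(E)$, which is exterior on these odd-degree classes.
\end{proof}

The main result of this section is the following.

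\begin{thm}\label{DLMUSt}
For $k\geq3$, the class $Q^{p^{k-1}+p^{k-3}}\sigma y_k$ spans $V_{2p^k-1}(\MU)$. In particular, $\tau_k$ is a multiple of this class in $V_*(\MU)$.
\end{thm}

We deduce it from a comparison between $P$ and the Dyer-Lashof operations.

\begin{thm}\label{convert}
Let $y\in\MU_{2m}$ with $m>0$, and write $P(y)=\sum c_i\alpha^i$. For $s>m$, we have $Q^s\sigma y\doteq\sigma c$ in $\pi_*\cA(\MU)$, where $c$ is the coefficient $c_i$ of degree $2m+2s(p-1)$.
\end{thm}

\begin{proof}
Let $X$ be a finite skeleton of $D(S^{2m})$ of dimension greater than $2m+2s(p-1)$. The classes $y$ and $c_i$ have positive degree, so they lie in $\pi_*I$. Let $\tilde y\in I^0(X)$ be the composite $X\to D(I)\to I$ determined by $y$. By Fact \ref{Pfacts}(3), its image in $\MU^0(X)$ is $\sum c_i\alpha^iU$, which is a finite sum. Since $I$ is an $\MU$-module, this sum also defines an element of $I^0(X)$. The map $I^0(X)\to\MU^0(X)$ is injective because $\HH^{-1}(X)=0$, so
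\[
\tilde y=\sum c_i\,\alpha^iU\quad\text{in }I^0(X).
\]
Now apply $\sigma$. It is $\MU$-linear, and $\MU$ acts on $\Omega\cA(\MU)$ through $\HH$. Hence
\[
\sigma\tilde y=\sum\sigma(c_i)\,w_i,
\]
where $w_i$, the mod $p$ reduction of $\alpha^iU$, is the restriction of a generator of $\HH^{2pm+2i}D(S^{2m})$.

Since $\sigma$ is a map of nonunital $\EE_\infty$ rings, $\sigma\tilde y$ is also the composite $X\to D(\Omega\cA(\MU))\to\Omega\cA(\MU)$ determined by $\sigma y$. Evaluate both descriptions on a generator of $\HH_{2m+2s(p-1)}X$. Up to units, the first gives $\sigma c$, and the second gives $Q^s\sigma y$ by Section \ref{DLconv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DLMUSt}]
Put $s=p^{k-1}+p^{k-3}$. Then $s>m_k$ and $m_k+s(p-1)=p^k-1$. By Theorems \ref{convert} and \ref{POpThm}, we have $Q^s\sigma y_k\doteq\sigma c$ for some $c\in J\smallsetminus J^2$ of degree $2(p^k-1)$. By Lemma \ref{susp}, $V_{2p^k-1}(\MU)$ is one-dimensional and $\sigma c$ is nonzero in it.
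\end{proof}

The case $k=3$ already gives the result on orientations.

\begin{proof}[Proof of Theorem \ref{MUThm}]
An $\EE_{2p+3}$ map $\MU\to R$ respects augmentations, by their uniqueness. It therefore induces a map $\cA(\MU)\to\cA(R)$ of $\EE_{2p+2}$-$\HH$-algebras under $\HH\wedge\HH$. By Proposition \ref{homotopy}, $\pi_*\cA(R)=\Lambda_h$ with $h\geq3$.

The degree $d=2p(p-1)+1$ of $\sigma y_3$ lies strictly between $|\tau_0\tau_1|=2p$ and $|\tau_2|=2p^2-1$, so $\sigma y_3$ maps to zero. Since $2(p^2+1)-d=2p+1$, Theorem \ref{Cohen} shows that $Q^{p^2+1}\sigma y_3$ maps to zero as well. By Theorem \ref{DLMUSt}, $\tau_3=0$ in $V_*(R)$. This is impossible, as $\tau_3$ is an exterior generator of $\Lambda_h$.
\end{proof}

\section{An Adem relation in the indecomposables}\label{AdemSec}

\subsection{Dyer-Lashof operations in $V_*(\MU\wedge\HH)$}
Let $N_n\in\HH_{2n}\MU$ be the $n$th Newton polynomial in the $b_i$, so that $N_n\equiv\pm nb_n$ modulo decomposables. Kochman \cite[Theorem 5]{Koch} proved that
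\[
Q^rN_n=(-1)^{r+n}\binom{r-1}{n-1}N_{n+r(p-1)}.
\]
His formula is stated in $\HH_*\mathrm{BU}$, and the Thom isomorphism preserves Dyer-Lashof operations \cite[Proposition IX.7.4]{LMS}.

\begin{lemma}\label{Kochman}
For $r\geq p$, the class $Q^r\sigma N_{p-1}$ is nonzero in $V_*(\MU\wedge\HH)$ if and only if $p$ divides $r$.
\end{lemma}

\begin{proof}
For $E=\MU\wedge\HH$, the suspension is a map of nonunital $\EE_\infty$-$\HH$-algebras. By Section \ref{DLconv} and Kochman's formula, we have
\[
Q^r\sigma N_{p-1}\doteq\sigma Q^rN_{p-1}\doteq(r+1)\binom{r-1}{p-2}\sigma b_{(r+1)(p-1)}
\]
in $V_*(E)$. The class $\sigma b_{(r+1)(p-1)}$ is nonzero by Lemma \ref{susp}. By Lucas's theorem, the binomial coefficient is nonzero modulo $p$ exactly when $r\equiv0$ or $-1$. In the second case the factor $r+1$ vanishes.
\end{proof}

\subsection{A vanishing operation}

\begin{prop}\label{vanish}
Let $R$ be an augmented $\EE_{2(p^2+2)}$ ring with the homology of $\BPn{h}$, for any $h$. Then $Q^{p^3+p}$ is defined and is zero on $V_{2m_4+1}(\MU\wedge R)$.
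\end{prop}

\begin{proof}
By Proposition \ref{bar}, $\cA(\MU\wedge R)$ is an $\EE_{2p^2+3}$-$\HH$-algebra. So $Q^s$ acts on $V_d(\MU\wedge R)$, and the Adem relations hold, in the range $2s-d\leq2p^2+1$.

Using Proposition \ref{homotopy}, choose $e\in V_{2p-1}(\MU\wedge R)$ mapping to $\sigma N_{p-1}$. Consider the composites
\[
Q^{p^3+p-j}Q^{p^2+j}e,\qquad0\leq j\leq p-1.
\]
The value of $2s-d$ is $2(p^2+j-p)+1$ for the inner operation and $2(p^2-pj)+1$ for the outer one. All of these operations are therefore in range.

The class $Q^{p^2+j}e$ has degree $2(p-1)(p^2+j+1)+1$. This lies strictly between
\[
|\tau_2|=2(p-1)(p+1)+1\qquad\text{and}\qquad|\tau_3|=2(p-1)(p^2+p+1)+1.
\]
By Proposition \ref{homotopy}, $V_*(\MU\wedge R)\to V_*(\MU\wedge\HH)$ is an isomorphism of one-dimensional vector spaces in each of these degrees. Lemma \ref{Kochman} now shows that
\[
Q^{p^2}e\ \text{ spans }\ V_{2m_4+1}(\MU\wedge R),\qquad Q^{p^2+j}e=0\ \text{ for }1\leq j\leq p-1.
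\]

In the Adem relation with $r=p^3+p$ and $s=p^2$, the index $i$ runs over $p^2+1\leq i<p^2+p$. Thus there are scalars $\lambda_j\in\FF_p$ with
\[
Q^{p^3+p}Q^{p^2}e=\sum_{j=1}^{p-1}\lambda_j\,Q^{p^3+p-j}Q^{p^2+j}e=0.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Suppose that $R$ is an $\EE_{2(p^2+2)}$ ring. By Section \ref{gens}, it is augmented and has the homology of $\BPn{h}$ for some $4\leq h\leq\infty$. The unit of $R$ gives a map $\MU\to\MU\wedge R$, and hence a map
\[
\cA(\MU)\longrightarrow\cA(\MU\wedge R)
\]
of $\EE_{2p^2+3}$-$\HH$-algebras under $\HH\wedge\HH$. The class $\sigma y_4$ has degree $2m_4+1$, so Proposition \ref{vanish} shows that $Q^{p^3+p}\sigma y_4$ maps to zero in $V_*(\MU\wedge R)$. By Theorem \ref{DLMUSt} with $k=4$, it follows that $\tau_4=0$ in $V_*(\MU\wedge R)$. Since $h\geq4$, this contradicts Proposition \ref{homotopy}.
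\end{proof}

\end{document}
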